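# Quantum annealing on the hypercube: the running time for the Random Energy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum annealing for the Random Energy Model (REM), that is, the Schrödinger equation on $\{-1,1\}^n$ with an i.i.d. Gaussian potential and a transverse field that is lowered in time. We prove that the time needed to reach the site of the largest potential is of order $2^n/n^2$. The lower bound holds for every analog quantum algorithm in which the potential enters with a fixed sign, whatever its driver, schedule, ancillas or feedback. No such algorithm gains more than a polynomial factor over exhaustive search. The previous lower bound was the Grover bound $2^{n/2}$. Plain annealing attains the order $2^n/n^2$, and we compute its limiting success probability.

We also prove the prediction of Jörg, Krzakala, Kurchan and Maggs that the smallest spectral gap along the annealing path is asymptotic to $2\sqrt{2\log 2}\,n2^{-n/2}$. An annealer that is told where this minimum lies finishes in time of order $2^{n/2}/n$. The lower bound shows that it cannot acquire this information cheaply.

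## 1. Introduction and main results

### 1.1. The Model

Let $\Sigma_n=\{-1,1\}^n$, write $x\sim y$ if $x$ and $y$ differ in one spin, and let $Af(x)=\sum_{y\sim x}f(y)$. Let $\xi=\{\xi(x):x\in\Sigma_n\}$ be i.i.d. centred Gaussian variables of variance $n$. This is Derrida's REM [6]. Up to an overall sign, the operator
$$H_\Gamma=\Gamma A+\xi,\qquad \Gamma\ge 0,$$
is the quantum REM in a transverse field $\Gamma$. Quantum annealing [14, 9] looks for the site $x_1$ of the largest potential by running
$$i\partial_t\Psi=H_{\Gamma(t)}\Psi,\qquad \Psi(0)=\Phi\equiv 2^{-n/2},\tag{1.1}$$
while $\Gamma(t)$ is lowered. At the end it outputs $x$ with probability $|\Psi(x)|^2$. The usual convention has $-H_\Gamma$ in (1.1), and complex conjugation exchanges the two. Equation (1.1) is the unitary counterpart of the parabolic Anderson model on the hypercube studied by Avena, Gün and Hesse [2].

The REM is the basic test case for annealing through a first-order transition. Its phase diagram was computed by Goldschmidt [11] and proved by Manai and Warzel [18]. The transition of the ground state occurs at $\Gamma=\beta:=\sqrt{2\log 2}$. Jörg, Krzakala, Kurchan and Maggs [13] predicted that the gap there is $2\beta n2^{-n/2}$, and that annealing therefore takes time about $2^n$. Exponentially small upper bounds on the gap, without the predicted rate, were proved by Adame and Warzel [1] and in [19, Proposition 1.9]. We know of no matching lower bound. For dissipative dynamics, exponentially slow mixing was shown recently in [5].

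The best lower bound on the running time has been $2^{n/2}$, up to polynomial factors [8, 1]. It comes from the hybrid argument [3, 10]. That argument cannot give more, because it also applies to quantum minimum finding [7], which takes about $2^{n/2}$ steps.

Whether some form of annealing reaches $2^{n/2}$ has remained unclear. Schedules that slow down at the avoided crossing do so in several models [21, 4], but they require its position to exponential precision, and the gain is fragile [22]. Braida et al. [4] show that computing this position is hard, and leave open whether adiabatic optimization can deliver a generic Grover speed-up. Kapit and Oganesyan [15] argued, by perturbative and numerical means, that oscillating transverse fields give a speed-up for the REM without any fine tuning.

We settle the question for the REM. Consider any algorithm that evolves under a non-negative multiple of $\xi$ plus an arbitrary driver, and that may adapt its controls to what it has measured. We show that running it for time $\tau$ is worth at most a constant times $n^2\tau$ random guesses. In particular, any gain over exhaustive search from oscillating fields is at most polynomial. Conversely, (1.1) finds $x_1$ as soon as $\tau\gg 2^n/n^2$. We also prove the formula of [13] for the gap.

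The lower bound uses that the energies are independent and have a density. It makes no claim about structured or integer-valued costs. For the latter, the evolution under the cost is periodic and can therefore be reversed.

Our analysis of the gap draws on [2]. There the highest peaks are shown to be isolated, and the landscape is punctured at these peaks by zero boundary conditions. The time at which mass moves to the top is then read off from the value of a principal eigenfunction at a single site. Here the gap is obtained from the value at $x_1$ of the principal eigenfunction of the landscape with its top peak removed. For the lower bound we continue the height of a peak into the complex plane, where the peak becomes a trap. This gives an exact sum rule, whose right side is the time that the algorithm spends at the site when the peak is absent.

Replacing a Cauchy average by a complex potential goes back to Lloyd [17]. The closest results in spirit are those of Regev and Schiff [20], who rule out Grover's speed-up for faulty oracles, and of Tang and Wright [23], who show that amplitude amplification needs inverse queries. Their problems and methods differ from ours.

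The rest of this section describes the potential and states the theorems. They are proved in Section 2 from two spectral lemmas, which are proved in Section 3.

*Notation.* $\mathbb P$ and $\mathbb E$ average over the potential and over measurement outcomes. "W.h.p." means with probability tending to one as $n\to\infty$. Norms are $\ell^2$ or operator norms unless indicated, and error terms for vectors and operators refer to these norms. The letter $C$ denotes constants that may change from line to line.

### 1.2. The potential

Let $\rho_n$ be the density of $\xi(x)$ and put $G_n(u)=\mathbb P(\xi(x)\ge u)$. Define $a_n$ by $G_n(a_n)=2^{-n}$. Let $\xi_1>\xi_2>\cdots$ be the values of the potential, attained at $x_1,x_2,\dots$. We collect some standard facts (see [16]).

**Lemma 1.1.**

(i) *For fixed $\varepsilon>0$, uniformly in $u\ge\varepsilon n$, we have $\rho_n(u)=(1+o(1))\frac un\,G_n(u)$.*

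(ii) *$\mathbb E\,G_n(\xi_1)=1/(2^n+1)$.*

(iii) *$a_n=\beta n-O(\log n)$. For fixed $k$, the vector $(\xi_j-a_n)_{j\le k}$ converges in law to the $k$ largest points of a Poisson process of intensity $\beta e^{-\beta u}du$.*

### 1.3. Running times

A *protocol* acts on $\ell^2(\Sigma_n)\otimes\mathcal K$, where $\mathcal K$ is any finite-dimensional Hilbert space. It starts from a fixed unit vector and has $Q$ rounds. In each round the state evolves for $t\in[0,1]$ by
$$i\partial_t\Psi=\big(\xi\otimes B(t)+D(t)\big)\Psi,\qquad B(t)\ge0.\tag{1.2}$$
The controls $B(t)$ on $\mathcal K$ and $D(t)$ on the whole space are Hermitian and piecewise continuous.

At the end of round $j$ the spins are measured. The outcome $X_j\in\Sigma_n$ and the exact value $\xi(X_j)$ are disclosed. The controls of a round may depend measurably on everything disclosed before it, and do not otherwise depend on $\xi$. The protocol has *running time* $\tau$ if, for every sequence of outcomes, the sum over the rounds of $\int_0^1\|B(t)\|\,dt$ is at most $\tau$.

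The driver $D$ is unrestricted and free of charge. Thus protocols include non-monotone schedules, non-stoquastic drivers, arbitrary gates, restarts, and the quantum approximate optimization algorithm with non-negative cost angles. After rescaling time, (1.1) is a protocol with $Q=1$ whose running time is its duration.

For $\varepsilon>0$ set
$$N_\varepsilon=\Big(\sqrt Q+\sqrt{2\pi\varepsilon^3n^2\tau}\Big)^2 .$$

**Theorem 1.2.** *The following hold uniformly over protocols with $Q$ rounds and running time $\tau$.*

(i) *For every fixed $\varepsilon>0$,*
$$\mathbb P\Big(\max_{j\le Q}\xi(X_j)\ge\varepsilon n\Big)\le(1+o(1))\,N_\varepsilon\,G_n(\varepsilon n).$$

(ii) *For the highest peak,*
$$\mathbb P\big(x_1\in\{X_1,\dots,X_Q\}\big)\le(1+o(1))\,N_\beta\,2^{-n}+o(1).$$

These are the union bounds for $N_\varepsilon$ and $N_\beta$ random guesses. The next theorem shows that plain annealing matches (ii).

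**Theorem 1.3.** *Fix $\theta>0$. Let $0\le\Gamma_n^-<\Gamma_n^+$ be bounded deterministic sequences with $n\Gamma_n^\pm-a_n\to\pm\infty$. In (1.1), let $\Gamma(t)$ decrease from $\Gamma_n^+$ to $\Gamma_n^-$ at the constant speed $\nu_n=n2^{-n}/\theta$. Then the final state satisfies*
$$|\Psi(x_1)|^2\longrightarrow 1-e^{-2\pi\beta^2\theta}\qquad\text{in probability.}$$

The choice $\Gamma_n^\pm=(a_n\pm K_n)/n$ has running time $2K_n\theta\,2^n/n^2$, and $K_n$ may diverge arbitrarily slowly. By a diagonal argument we may also let $\theta$ diverge slowly. Together the two theorems locate the threshold:

- If $\tau\ll2^n/n^2$ and $Q\ll2^n$, every protocol misses $x_1$ w.h.p.
- If $\tau\gg2^n/n^2$, a single linear sweep of duration at most $\tau$ finds $x_1$ w.h.p.

### 1.4. The spectral gap

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $H_\Gamma$ and let $g(\Gamma)=\lambda_1-\lambda_2$. Put
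$$w_n=\beta n2^{-n/2}.$$

**Theorem 1.4.** *W.h.p.,*
$$\min_{\Gamma\ge0}g(\Gamma)=(2+o(1))\,w_n .$$
*Moreover, w.h.p. there is a field $\Gamma_*$ with $n\Gamma_*=\xi_1+\beta-1/\beta+o(1)$ such that $g(\Gamma_*)=(2+o(1))w_n$ and*
$$\Big|\Big(e^{-i\pi H_{\Gamma_*}/(2w_n)}\Phi\Big)(x_1)\Big|=1-o(1).$$

Thus the constant field $\Gamma_*$ finds $x_1$ in time $\pi/(2w_n)$. This is consistent with Theorem 1.2, because $\Gamma_*$ depends on $\xi$.

## 2. Proof of Theorems 1.2, 1.3 and 1.4

We need two kinds of input. One is a description of the top of the spectrum, with and without the highest peak. The other is a deterministic bound on the response of a protocol to a change of the potential at one site.

Let $\psi_1,\psi_2$ be real orthonormal eigenvectors of $H_\Gamma$ for $\lambda_1,\lambda_2$, with $\psi_1\ge0$. Put
$$m=\max(\Gamma,\beta),\qquad e_0(\Gamma)=\Gamma n+\frac1m,\qquad e_j(\Gamma)=\xi_j+\frac{\Gamma^2}m\quad(j\ge1).$$
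With $\eta_n=1/\log n$, define the critical window
$$I_n=\{\Gamma\ge0:\ |e_0(\Gamma)-e_1(\Gamma)|\le\eta_n\}.$$
The function $e_0-e_1$ has slope at least $n-2$. Hence $I_n$ is an interval of length at most $3\eta_n/n$. W.h.p. we have $n\Gamma=\xi_1+\beta-1/\beta+o(1)$ throughout $I_n$.

To remove the highest peak, let $\zeta$ be, given $\xi$, a variable with density $\rho_n$ conditioned to be smaller than $\xi_1$. Let $\xi^0$ equal $\zeta$ at $x_1$ and $\xi$ elsewhere. Let $\lambda^0$ and $\phi_\Gamma\ge0$ be the principal eigenvalue and normalized eigenvector of $\Gamma A+\xi^0$.

The next two lemmas are proved in Section 3. Their error terms are uniform in $\Gamma$.

**Lemma 2.1.** *W.h.p. the following hold.*

(i) *Outside the interior of $I_n$ we have $g(\Gamma)\ge\eta_n/2$. There $\psi_1=\Phi+o(1)$ on the right of $I_n$, and $\psi_1=\delta_{x_1}+o(1)$ on the left, endpoints included.*

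(ii) *On $I_n$ we have $\lambda_2-\lambda_3\ge\eta_n$. The orthogonal projections onto $\operatorname{span}(\psi_1,\psi_2)$ and $\operatorname{span}(\Phi,\delta_{x_1})$ differ by $o(1)$.*

**Lemma 2.2.** *W.h.p., for all $\Gamma\in I_n$,*
$$\phi_\Gamma=\Phi+o(1)\qquad\text{and}\qquad\phi_\Gamma(x_1)=(1+o(1))\,2^{-n/2}.$$

We now turn to the deterministic bound. For a potential $\xi$, let $\xi^{x,u}$ be the potential whose value at $x$ is replaced by $u$. Given a protocol, let $p_x(\xi)$ be the probability, over the measurements only, that $x\in\{X_1,\dots,X_Q\}$. Then $\sum_xp_x(\xi)\le Q$.

**Lemma 2.3.** *For every real potential $\xi$ and every protocol with running time $\tau$,*
$$\sum_{x\in\Sigma_n}\int_{\mathbb R}\frac{\big(\sqrt{p_x(\xi^{x,u})}-\sqrt{p_x(\xi)}\big)^2}{(u-\xi(x))^2}\,du\le2\pi\tau .$$

*Proof.* We first freeze the controls. After each history $(y_1,\dots,y_j)$ of outcomes, we use the controls that the protocol selects when it is shown $\xi(y_1),\dots,\xi(y_j)$. We also replace each measurement by the isometry that copies the spin configuration into a new register. The run then consists of these isometries and of evolutions (1.2), with controls that are block diagonal in the recorded history.

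Fix $x$ and put $u_0=\xi(x)$. For $u\in\mathbb C$, let $\Psi_t(u)$ be the state of the frozen run with $\xi^{x,u}$ in place of $\xi$ in (1.2). Let $\Psi(u)$ be its final state.

Along histories that avoid $x$, the frozen controls are those that the protocol would use on $\xi^{x,u}$. So these histories have the same probabilities in the two runs. Hence, for real $u$, we have $p_x(\xi^{x,u})=\|\Pi_x\Psi(u)\|^2$, where $\Pi_x$ projects onto the histories containing $x$. It follows that
$$\Big|\sqrt{p_x(\xi^{x,u})}-\sqrt{p_x(\xi)}\Big|\le\|\Psi(u)-\Psi(u_0)\|.\tag{2.1}$$

Let $B_x(t)=\delta_x\delta_x^*\otimes B(t)\ge0$ and
$$\ell_x=\int\big\langle\Psi_t(u_0),B_x(t)\Psi_t(u_0)\big\rangle\,dt,$$
where the integral runs over all rounds. The state $\Psi_t(u_0)$ does not depend on $x$, and $\sum_xB_x=1\otimes B$. So $\sum_x\ell_x$ is at most the average over histories of the total of $\int\|B\|\,dt$. That is,
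$$\sum_x\ell_x\le\tau.\tag{2.2}$$

The function $F(u)=\langle\Psi(u_0),\Psi(u)\rangle$ is entire, and $F(u_0)=1$. Duhamel's formula gives $F'(u_0)=-i\ell_x$. Moreover,
$$\frac d{dt}\|\Psi_t(u)\|^2=2\operatorname{Im}u\;\big\langle\Psi_t(u),B_x(t)\Psi_t(u)\big\rangle .$$
For $\operatorname{Im}u\le0$ the site $x$ therefore absorbs, and $|F(u)|\le1$. This is where the sign of $B$ is essential.

Apply Poisson's formula to the bounded harmonic function $1-\operatorname{Re}F$ in the lower half-plane. For $\gamma>0$ it gives
$$\frac{1-\operatorname{Re}F(u_0-i\gamma)}{\gamma}=\frac1\pi\int_{\mathbb R}\frac{1-\operatorname{Re}F(u)}{(u-u_0)^2+\gamma^2}\,du .$$
As $\gamma\downarrow0$, the left side tends to $\ell_x$. For real $u$ we have $2-2\operatorname{Re}F(u)=\|\Psi(u)-\Psi(u_0)\|^2$. Monotone convergence now yields the sum rule
$$\int_{\mathbb R}\frac{\|\Psi(u)-\Psi(u_0)\|^2}{(u-u_0)^2}\,du=2\pi\ell_x .$$
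Together with (2.1) and (2.2), this proves the lemma. ∎

*Proof of Theorem 1.2.* Put $r=n^{2/3}$ and $q=\mathbb P(|\xi(x)|\le r)$, so that $q\to1$. For each $x$ choose a target set $T_x\subset\mathbb R$, which may depend on the potential off $x$. Let $\mathcal S$ be the event that $\xi(X_j)\in T_{X_j}$ for some $j$. For functions $h(x,\xi,u)$ define the seminorm
$$[h]^2=\sum_x\mathbb E\Big[\mathbf 1\{|\xi(x)|\le r\}\int_{T_x}h(x,\xi,u)^2\rho_n(u)\,du\Big].$$
If $u$ is drawn independently with density $\rho_n$, then $\xi^{x,u}$ is a copy of $\xi$ that is independent of $\xi(x)$. Hence
$$\Big[\sqrt{p_x(\xi^{x,u})}\Big]^2=q\sum_x\mathbb E\big[p_x(\xi)\mathbf 1\{\xi(x)\in T_x\}\big]\ge q\,\mathbb P(\mathcal S).$$
Suppose that $Z$ and $Z'$ are functions of $\xi$ such that, for every $x$ with $|\xi(x)|\le r$,
$$\int_{T_x}\rho_n(u)\,du\le Z,\qquad\sup_{u\in T_x}\rho_n(u)(u-\xi(x))^2\le Z'.$$
Then the triangle inequality, the bound $\sum_xp_x\le Q$ and Lemma 2.3 give
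$$\sqrt{q\,\mathbb P(\mathcal S)}\le\sqrt{Q\,\mathbb EZ}+\sqrt{2\pi\tau\,\mathbb EZ'}.\tag{2.3}$$

For (i), take $T_x=[\varepsilon n,\infty)$ and $Z=G_n(\varepsilon n)$. The function $\rho_n(u)(u+r)^2$ decreases for $u\ge\sqrt{2n}$. By Lemma 1.1(i) we can take $Z'=(1+o(1))\varepsilon^3n^2Z$, and (2.3) is the claim.

For (ii), take
$$T_x=\Big\{u:\ u>\max_{y\ne x}\xi(y),\ |u-\beta n|\le r\Big\}.$$
If $|\xi(x)|\le r$, every $u\in T_x$ exceeds $\xi_1$. So we can take $Z=G_n(\xi_1)$ and $Z'=(1+o(1))\beta^3n^2Z$. By Lemma 1.1(ii), $\mathbb EZ\le2^{-n}$. Finally, if the protocol outputs $x_1$, then $\mathcal S$ occurs unless $|\xi_1-\beta n|>r$, which has probability $o(1)$. ∎

*Proof of Theorem 1.4.* We work on the events of Lemmas 2.1 and 2.2, and assume also that $\xi_1-\zeta=(1+o(1))\beta n$, which holds w.h.p. Outside $I_n$ the gap is at least $\eta_n/2\gg w_n$. So let $\Gamma\in I_n$, and put $\alpha_j=\langle\phi_\Gamma,\psi_j\rangle$.

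We have $H_\Gamma=(\Gamma A+\xi^0)+(\xi_1-\zeta)\delta_{x_1}\delta_{x_1}^*$. Evaluating $\langle\phi_\Gamma,H_\Gamma\psi_j\rangle$ in two ways gives
$$(\lambda_j-\lambda^0)\,\alpha_j=(\xi_1-\zeta)\,\phi_\Gamma(x_1)\,\psi_j(x_1),\qquad j=1,2.$$
Eliminating $\lambda^0$, we obtain the exact identity
$$g(\Gamma)\,\alpha_1\alpha_2=(\xi_1-\zeta)\,\phi_\Gamma(x_1)\,\big(\psi_1(x_1)\alpha_2-\psi_2(x_1)\alpha_1\big).$$
By Lemmas 2.1(ii) and 2.2, the matrix with rows $(\alpha_1,\alpha_2)$ and $(\psi_1(x_1),\psi_2(x_1))$ is within $o(1)$ of an orthogonal matrix. The last bracket therefore has modulus $1+o(1)$, and
$$g(\Gamma)\,|\alpha_1\alpha_2|=(1+o(1))\,w_n,\qquad\alpha_1^2+\alpha_2^2=1+o(1).\tag{2.4}$$
In particular, $g(\Gamma)\ge(2-o(1))w_n$.

On $I_n$ the eigenvalue $\lambda_1$ is simple by the Perron–Frobenius theorem, and $\lambda_2$ is simple by Lemma 2.1(ii). Hence $\sigma(\Gamma)=\alpha_1^2-\alpha_2^2$ is continuous. By Lemma 2.1(i), it is $-1+o(1)$ at the left endpoint and $1+o(1)$ at the right one. Let $\Gamma_*$ be a zero of $\sigma$. Then (2.4) gives $g(\Gamma_*)=(2+o(1))w_n$.

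At $\Gamma_*$ choose the sign of $\psi_2$ so that $\alpha_2>0$. Then
$$\chi_1:=\frac{\psi_1+\psi_2}{\sqrt2}=\Phi+o(1),\qquad\chi_2:=\frac{\psi_1-\psi_2}{\sqrt2}=\delta_{x_1}+o(1).\tag{2.5}$$
In time $\pi/(2w_n)$, the relative phase of $\psi_1$ and $\psi_2$ changes by $\pi+o(1)$. This carries $\chi_1$ to $\chi_2$, up to a phase and an error $o(1)$. ∎

For Theorem 1.3 we use two published results.

*The adiabatic theorem* [12, Theorem 3]. Let $\Gamma$ move at constant speed $\nu$ through an interval $[\Gamma',\Gamma'']$ on which $g>0$. Start the evolution in $\psi_1$ at one endpoint. At the other endpoint, its distance from $\psi_1$, up to a phase, is at most
$$C\nu\Big(\frac n{g(\Gamma')^2}+\frac n{g(\Gamma'')^2}+n^2\int_{\Gamma'}^{\Gamma''}\frac{d\Gamma}{g(\Gamma)^3}\Big).\tag{2.6}$$

*The Landau–Zener formula* [25]. Let $\vartheta>0$ and
$$h(s)=\begin{pmatrix}-s&1\\1&0\end{pmatrix}.$$
If $ic'=\vartheta h(s)c$ and $c(-R)=(1,0)$, then $|c_2(R)|^2\to1-e^{-2\pi\vartheta}$ as $R\to\infty$.

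*Proof of Theorem 1.3.* We keep the events and notation of the preceding proof. By Lemma 1.1(iii), w.h.p. $I_n\subset(\Gamma_n^-,\Gamma_n^+)$. Fix $R\ge5$ and write $\Gamma=\Gamma_*-sw_n/n$, so that $s$ increases with time.

The gap is $2n$-Lipschitz in $\Gamma$ and is at least $\eta_n/2$ at the endpoints of $I_n$. Hence the range $|s|\le R$ lies in $I_n$ for large $n$. In the variable $s$, the equation reads
$$i\partial_s\Psi=\vartheta\,w_n^{-1}H_\Gamma\Psi,\qquad\vartheta=\frac{w_n^2}{n\nu_n}=\beta^2\theta .$$
We treat the crossing and the rest of the sweep separately.

<u>The crossing, $|s|\le R$.</u> Let $P_*$ be the projection onto $\operatorname{span}(\chi_1,\chi_2)$, and let $\bar\lambda$ be the mean of $\lambda_1$ and $\lambda_2$ at $\Gamma_*$. We have $\|A\|=n$, $A\Phi=n\Phi$ and $\|A\delta_{x_1}\|=\sqrt n$. By (2.5), in the basis $\chi_1,\chi_2$,
$$w_n^{-1}P_*(H_\Gamma-\bar\lambda)P_*=h(s)+o(1).\tag{2.7}$$
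Also $\|H_\Gamma-H_{\Gamma_*}\|\le Rw_n$, while the rest of the spectrum of $H_{\Gamma_*}$ is at distance at least $\eta_n\gg w_n$ from $\bar\lambda$. So $\psi_1$ and $\psi_2$ lie in the range of $P_*$ up to $O(w_n/\eta_n)$. By (2.7), they are within $o(1)$ of the eigenvectors of $h(s)$, and
$$g(\Gamma)=\big(\sqrt{s^2+4}+o(1)\big)w_n .\tag{2.8}$$
In particular, up to errors $O(1/R)+o(1)$, we have $\psi_1=\chi_1$ at $s=-R$ and $\psi_1=\chi_2$ at $s=R$.

Let $\tilde\Psi$ be the solution with $\tilde\Psi(-R)=\chi_1$. The vector $(H_\Gamma-\bar\lambda)\tilde\Psi$ solves the same equation with a source term of norm at most $\|\partial_sH_\Gamma\|=w_n$. Its norm thus stays $O(Rw_n)$ for $|s|\le R$. The same then holds for $(H_{\Gamma_*}-\bar\lambda)\tilde\Psi$, and so
$$\|(1-P_*)\tilde\Psi\|=O(Rw_n/\eta_n)=o(1).$$
Since $\|w_n^{-1}P_*H_\Gamma(1-P_*)\|\le R$, the vector $P_*\tilde\Psi$ solves $ic'=\vartheta h(s)c$ up to a scalar phase and a source term $o(1)$. Hence
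$$|\langle\chi_2,\tilde\Psi(R)\rangle|=|c_2(R)|+o(1).\tag{2.9}$$

<u>The rest of the sweep.</u> On $I_n$, first-order perturbation theory and Lemma 2.1(ii) give
$$g'(\Gamma)=\langle\psi_1,A\psi_1\rangle-\langle\psi_2,A\psi_2\rangle=n\big(\sigma(\Gamma)+o(1)\big).$$
Wherever $g\ge4w_n$, (2.4) implies $\sigma^2\ge3/4-o(1)$, and thus $|g'|\ge n/2$.

At $s=\pm R$ we have $g\ge Rw_n$ by (2.8). The form of the eigenvectors of $h(\pm R)$ shows that $g'$ has the sign of $\Gamma-\Gamma_*$ there. By continuity, $g$ keeps increasing at rate at least $n/2$ as $\Gamma$ moves away from $\Gamma_*$ within $I_n$. Therefore
$$g(\Gamma)\ge\tfrac n2|\Gamma-\Gamma_*|\qquad\text{for }\Gamma\in I_n,\ |s|\ge R .$$
Outside $I_n$ we have $g\ge\eta_n/2$. On each of the two intervals before and after the crossing, the bound (2.6) is consequently at most $C/(\vartheta R^2)+o(1)$.

We now assemble the pieces. By Lemma 2.1(i), the initial state $\Phi$ is $\psi_1+o(1)$. So at $s=-R$ the state equals $\chi_1$, up to a phase and an error $O(1/R)+o(1)$. By (2.9), its overlap with $\psi_1$ at $s=R$ has modulus $|c_2(R)|+O(1/R)+o(1)$. The adiabatic theorem and unitarity preserve this modulus, to the same accuracy, until the end of the sweep. There $\psi_1=\delta_{x_1}+o(1)$. Letting $n\to\infty$ and then $R\to\infty$ proves the theorem. ∎

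## 3. Proof of spectral results

We begin with a deterministic statement about potentials whose high peaks are isolated. It plays the part of the eigenvalue bound for separated peaks in [2]. The shifts of order one, and the use of the extreme eigenspaces of $A$ in a Schur complement, are due to Manai and Warzel [19]. We give a proof because we need one statement that is uniform in $\Gamma$ across the transition.

The eigenvalues of $A$ are $n-2k$, with the Walsh functions of degree $k$ as eigenvectors. Let
$$\Pi_+=\mathbf 1(A\ge n/2),\qquad\Pi=\mathbf 1(|A|\ge n^{3/4}).$$
These projections have constant diagonals, and Hoeffding's inequality gives
$$\Pi_+(x,x)\le e^{-n/8},\qquad\Pi(x,x)\le2e^{-\sqrt n/2}.\tag{3.1}$$
For $V:\Sigma_n\to\mathbb R$ put
$$S=\{x:V(x)>(\beta-0.01)n\},\qquad L=\{x:V(x)>n/4\}.$$
We call $V$ *regular* if the following three conditions hold.

(a) $\|V\|_\infty\le2n$, and the three largest values of $V$ lie within $n^{1/4}$ of $\beta n$. Moreover $|S|\le e^{n/50}$, and distinct points of $S$ are at distance at least $5$.

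(b) Every $x$ has fewer than $24$ neighbours in $L$, and $\sum_{y\sim x}V(y)^2\le10n^2$.

(c) The operators $\Pi V\Pi$, $\Pi(V^2-n)\Pi$ and $\Pi(V^4-3n^2)\Pi$ have norm at most $n^{-10}$.

Let $W$ be the external direct sum $\operatorname{Ran}\Pi_+\oplus\ell^2(S)$, and define on it
$$M=\Big(\Gamma A+\frac1m\Big)\oplus\Big(V+\frac{\Gamma^2}m\Big).$$
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $M$. Each belongs to a Walsh function or to a vector $\delta_x$ with $x\in S$.

**Lemma 3.1.** *Let $n$ be large, $V$ regular, $\Gamma\ge0$ and $H=\Gamma A+V$. With an absolute constant $C$, the following hold.*

(i) *For $j\le3$, the $j$-th largest eigenvalue of $H$ is within $Cmn^{-1/4}$ of $\mu_j$.*

(ii) *Let $j\in\{1,2\}$ and $\mu_j>\mu_{j+1}$. The projections onto the span of the top $j$ eigenvectors of $H$, and onto the span of the vectors belonging to $\mu_1,\dots,\mu_j$, differ by at most*
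$$\frac{Cmn^{-1/4}}{\mu_j-\mu_{j+1}}+Cn^{-1/2}.$$

*Proof.* Define $J_0:W\to\ell^2(\Sigma_n)$ by $J_0(f,f')=f+f'$. By (a) and (3.1),
$$\|\Pi_+\mathbf 1_S\|\le\big(|S|e^{-n/8}\big)^{1/2}\le e^{-n/20}.\tag{3.2}$$
Hence $J=J_0(J_0^*J_0)^{-1/2}$ is an isometry with $\|J-J_0\|\le Ce^{-n/20}$. Let $P^\perp=1-JJ^*$. Vectors in its range vanish on $S$ and are annihilated by $\Pi_+$. Let $K=P^\perp HP^\perp$, acting on that range, and let $Y=P^\perp HJ$.

*Step 1: the complement lies far below.* By (b) and the Schur test, $\|A\mathbf 1_L\|\le\sqrt{24n}$. Take a unit vector $f\in\operatorname{Ran}P^\perp$, and write $f=f_1+f_2$ with $f_1=\mathbf 1_Lf$. Then
$$\|\Pi_+f_2\|=\|\Pi_+f_1\|\le\frac2n\|Af_1\|=O(n^{-1/2}).$$
It follows that
$$\langle f,Af\rangle\le\langle f_2,Af_2\rangle+3\|Af_1\|\le\frac n2\|f_2\|^2+O(\sqrt n).$$
Since $f$ vanishes on $S$, we obtain
$$\langle f,Hf\rangle\le(\beta-0.01)n\|f_1\|^2+\Big(\frac\Gamma2+\frac14\Big)n\|f_2\|^2+O(m\sqrt n).$$
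Thus
$$K\le0.995\,mn.\tag{3.3}$$

*Step 2: the coupling.* Put $M_0=\Gamma A\oplus V$ on $W$, and $U(f,f')=Vf+\Gamma Af'$. Then
$$HJ_0=J_0M_0+U.$$
By (a), $\mathbf 1_SA\mathbf 1_S=0$ and $\mathbf 1_SA^2\mathbf 1_S=n\mathbf 1_S$. As in (3.2), $\Pi_+$ is exponentially small on the set of neighbours of $S$. Together with (c) and $\Pi_+\le\Pi$, these facts give
$$\|J_0^*U\|=O(mn^{-5}),\qquad U^*U=(n\oplus\Gamma^2n)+O(m^2n^{-5}).\tag{3.4}$$
In particular, $\|U\|=O(m\sqrt n)$.

Next we bound $HU$. By (c), $\|V^2\Pi_+\|=O(n)$ and
$$\|AV\Pi_+\|\le n^{3/4}\|V\Pi_+\|+n\|\Pi V\Pi_+\|=O(n^{5/4}).$$
The vectors $HA\delta_x$ with $x\in S$ have disjoint supports by (a). They have norm $O(mn)$, by (b) and because $\|A^2\delta_x\|^2\le3n^2$. Hence $\|HU\|=O(m^2n^{5/4})$.

Since $\|H\|$ and $\|M_0\|$ are $O(mn)$, replacing $J_0$ by $J$ causes only exponentially small errors. We conclude that
$$J^*HJ=M_0+O(mn^{-5}),\qquad Y=U+O(mn^{-5}),\qquad\|KY\|=O(m^2n^{5/4}).\tag{3.5}$$

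*Step 3: the Schur complement.* By (a), the numbers $\mu_1,\mu_2,\mu_3$ lie within $3mn^{1/4}$ of $mn$. For $|E-mn|\le4mn^{1/4}$, let
$$\mathcal F(E)=J^*HJ+Y^*(E-K)^{-1}Y .$$
Insert $(E-K)^{-1}=E^{-1}+E^{-1}(E-K)^{-1}K$ and use (3.3)–(3.5). This gives
$$\mathcal F(E)=M_0+\frac{U^*U}{E}+O(mn^{-1/4})=M+O(mn^{-1/4}).\tag{3.6}$$
The operator $H-E$ is congruent to $(\mathcal F(E)-E)\oplus(K-E)$, and $K-E<0$. So $H$ and $\mathcal F(E)$ have the same number of eigenvalues above $E$. Taking $E=\mu_j\pm Cmn^{-1/4}$, with $C$ large, proves (i).

Now let $\psi$ be a unit eigenvector of $H$ for its $i$-th largest eigenvalue $\lambda$, where $i\le j$, and put $v=J^*\psi$. Then
$$P^\perp\psi=(\lambda-K)^{-1}Yv=O(n^{-1/2}),\qquad\mathcal F(\lambda)v=\lambda v .$$
By (3.6) and (i), $\|(M-\mu_i)v\|\le Cmn^{-1/4}$. So the component of $v$ along the eigenvalues $\mu_{j+1},\mu_{j+2},\dots$ has norm at most $Cmn^{-1/4}/(\mu_j-\mu_{j+1})$. The two subspaces in (ii) have the same dimension, and (ii) follows. ∎

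**Lemma 3.2.** *W.h.p. both $\xi$ and $\xi^0$ are regular.*

*Proof.* We use $G_n(un)\le e^{-u^2n/2}$ for $u>0$. A union bound gives $\|\xi\|_\infty\le2n$ w.h.p. Lemma 1.1(iii) places the four largest values within $n^{1/4}$ of $\beta n$.

We have $\mathbb E|S|\le e^{0.01\beta n}=o(e^{n/50})$. The expected number of pairs in $S$ at distance at most $4$ is $O(2^nn^4e^{-(\beta-0.01)^2n})=o(1)$. This proves (a).

The probability that some vertex has $24$ neighbours in $L$ is at most $2^nn^{24}e^{-3n/4}=o(1)$. A chi-square variable with $n$ degrees of freedom exceeds $10n$ with probability at most $e^{-3n}$. A union bound gives (b).

For (c), recall the matrix Khintchine inequality [24, Theorem 4.1.1]. For Hermitian $d\times d$ matrices $Z_x$ and independent uniform signs $\epsilon_x$,
$$\mathbb E\Big\|\sum_x\epsilon_xZ_x\Big\|\le\Big(2\log(2d)\,\Big\|\sum_xZ_x^2\Big\|\Big)^{1/2}.$$
Take $Z_x=\xi(x)^k\,\Pi\delta_x\delta_x^*\Pi$ with $k\in\{1,2,4\}$. Then $\|\sum_xZ_x^2\|\le\|\xi\|_\infty^{2k}\,\Pi(x,x)$. Symmetrization and (3.1) yield
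$$\mathbb E\,\big\|\Pi\big(\xi^k-\mathbb E\xi^k\big)\Pi\big\|\le Cn^5e^{-\sqrt n/4}.$$
By Markov's inequality, (c) holds w.h.p. even with the bound $n^{-11}$.

Finally, $|\zeta|\le n^{2/3}$ w.h.p. Replacing $\xi_1$ by such a value preserves (a) and (b). It changes the norms in (c) by $O(n^4e^{-\sqrt n/2})$. So $\xi^0$ is regular as well. ∎

*Proof of Lemma 2.1.* By Lemmas 1.1(iii) and 3.2, w.h.p. $\xi$ is regular and $\xi_1-\xi_2\ge4\eta_n$. For $V=\xi$, the eigenvalue $e_0$ of $M$ belongs to $\Phi$, and $e_1$ belongs to $\delta_{x_1}$. The largest of the remaining eigenvalues is $\max(e_0-2\Gamma,e_2)$. There are three cases.

- On the right of $I_n$, $\mu_1=e_0$ and $\mu_1-\mu_2=\min(e_0-e_1,2\Gamma)$. This spacing is at least $\eta_n$, and it equals $2\Gamma$ when $\Gamma\ge2$.
- On the left of $I_n$, $\mu_1=e_1$ and $\mu_1-\mu_2=\min(e_1-e_0,\xi_1-\xi_2)\ge\eta_n$.
- On $I_n$, $\{\mu_1,\mu_2\}=\{e_0,e_1\}$ and $\mu_2-\mu_3\ge3\eta_n$.

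In each case, $mn^{-1/4}$ divided by the indicated spacing is $O(n^{-1/4}\log n)$. Lemma 3.1 gives all the assertions. ∎

*Proof of Lemma 2.2.* Given $x_1$ and $\xi_1$, the values of $\xi^0$ are i.i.d. with the Gaussian law conditioned to lie below $\xi_1$. This law does not involve $x_1$. Hence $x_1$ is uniform on $\Sigma_n$ and independent of the pair $(\xi_1,\xi^0)$.

Let $\mathcal G$ be the event that $\xi^0$ is regular, $|\xi_1-\beta n|\le n^{1/4}$ and $\xi_1-\max\xi^0\ge4\eta_n$. Then $\mathbb P(\mathcal G)\to1$. The event $\mathcal G$, the window $I_n$ and the vectors $\phi_\Gamma$ are all determined by $(\xi_1,\xi^0)$.

On $\mathcal G$, apply Lemma 3.1 with $V=\xi^0$ and $\Gamma\in I_n$. Here $\mu_1=e_0$ and $\mu_1-\mu_2\ge3\eta_n$. So the gap of $\Gamma A+\xi^0$ is at least $\eta_n$, and $f_\Gamma=\phi_\Gamma-\Phi$ satisfies
$$\|f_\Gamma\|\le Cn^{-1/4}\log n,\qquad\|\partial_\Gamma f_\Gamma\|\le\frac{\|A\|}{\eta_n}=\frac n{\eta_n}.$$
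The first bound is the first assertion.

For the second, let $\Gamma'$ be an endpoint of $I_n$. By the fundamental theorem of calculus, the Cauchy–Schwarz inequality and $|I_n|\le3\eta_n/n$,
$$\sum_x\sup_{\Gamma\in I_n}f_\Gamma(x)^2\le\|f_{\Gamma'}\|^2+2\int_{I_n}\|f_\Gamma\|\,\|\partial_\Gamma f_\Gamma\|\,d\Gamma\le Cn^{-1/4}\log n .$$
Averaging over the independent uniform site $x_1$ gives
$$\mathbb E\Big[\mathbf 1_{\mathcal G}\sup_{\Gamma\in I_n}\big(2^{n/2}\phi_\Gamma(x_1)-1\big)^2\Big]\le Cn^{-1/4}\log n .$$
Markov's inequality completes the proof. ∎
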